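\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title[Holomorphic mappings of slow growth]{A Liouville theorem for holomorphic mappings under holomorphic sectional curvature conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic map from a complete K\"ahler manifold with nonnegative holomorphic sectional curvature into a K\"ahler manifold with nonpositive holomorphic sectional curvature. We prove that $f$ is totally geodesic if its differential grows more slowly than every positive power of the distance. L. Ni proved this under sign conditions on the bisectional curvatures of both manifolds. The main step is a dimension-free doubling estimate for the differential, with the sharp exponent. If the holomorphic sectional curvature of the domain is positive at one point, the estimate also gives a positive lower bound, depending only on the domain, for the growth order of nonconstant maps.
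\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Liouville theorem of Ni \cite[Theorem 1.1]{Ni}: {\it a holomorphic map $f:M\to N$ between complete K\"ahler manifolds is totally geodesic, provided that $M$ has nonnegative bisectional curvature, $N$ has nonpositive bisectional curvature, and $\|df\|=o(r^\epsilon)$ for every $\epsilon>0$.} Here $r$ is the distance to a point $p\in M$. When $M$ is a Riemann surface, Ni needs only the sign of the holomorphic sectional curvature $H(v)=R(v,\bar v,v,\bar v)$ of $N$. We show that the holomorphic sectional curvature suffices in every dimension and on both manifolds.

All manifolds are connected. Write
$$
\|\partial f\|_m=\sup_{v\ne0}\frac{|\partial f(v)|}{|v|},\qquad \cM(r)=\max_{\overline{B}_p(r)}\|\partial f\|_m .
$$

\begin{theorem}\label{thm1}
Let $(M^m,g)$ be a complete K\"ahler manifold with $H^M\ge0$, and let $(N^n,h)$ be a K\"ahler manifold, not necessarily complete, with $H^N\le0$. Let $f:M\to N$ be a holomorphic map such that
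\begin{equation}\label{growth}
\liminf_{r\to\infty}\frac{\cM(r)}{r^\epsilon}=0\qquad\text{for every }\epsilon>0.
\end{equation}
Then $f$ is totally geodesic. Moreover, the universal cover of $M$ is a K\"ahler product $\mathbb C^\nu\times M'$ with $\nu=\operatorname{rank}f$, and the lift of $f$ is the projection to $\mathbb C^\nu$ followed by a totally geodesic immersion.
\end{theorem}

No bound on any other curvature is assumed. The growth condition cannot be replaced by $\cM(r)=O(r^\delta)$ for any $\delta>0$. The theorem also fails for $m\ge3$ if $H^M\ge0$ is replaced by $Ric^M\ge0$, even when $N=\mathbb C$. Both examples are in Section 5.

Ni's proof applies the Liouville theorem of Ni and Tam \cite{NT} to the plurisubharmonic function $\log(1+\|df\|^2)$. Liu \cite{Liu} extended that Liouville theorem to $H^M\ge0$. However, the proof that this function is plurisubharmonic uses both bisectional curvatures, so Liu's result does not apply directly.

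For compact $M$, related rigidity results involving $H$ appear in \cite[Sections 3 and 5]{Ni}, \cite{Yang} and \cite{Mat}. For noncompact $M$, the Schwarz lemmas in terms of $H^M$ and $H^N$ in \cite{Ni,Ni2}, and their equality cases in \cite{CLN}, assume $H^N\le-\kappa<0$. They also assume a lower bound on the bisectional curvature of $M$ or a special exhaustion function.

The next statement extends \cite[Corollary 1.2]{Ni} in the same way.

\begin{corollary}\label{cor1}
Let $M$ be a complete K\"ahler manifold with $H^M\ge0$, let $N$ be a Cartan--Hadamard K\"ahler manifold, and fix $p'\in N$. A holomorphic map $f:M\to N$ is totally geodesic if
$$
\liminf_{r\to\infty}\ r^{-1-\epsilon}\max_{x\in \overline B_p(r)}\dist_N(f(x),p')=0\qquad\text{for every }\epsilon>0 .
$$
\end{corollary}

Theorem \ref{thm1} comes from an estimate valid for all maps of polynomial growth. For nonconstant $f$, define
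$$
d(f)=\liminf_{r\to\infty}\frac{\log\cM(r)}{\log r}\in[0,\infty].
$$
This number is independent of $p$, and (\ref{growth}) says that $d(f)=0$. Put
$$
C(d)=(1+6d)^{1/2}\Big(60+\frac{10}{d}\Big)^{d/2}\quad(d>0),\qquad C(0)=1=\lim_{d\to0}C(d).
$$

\begin{theorem}\label{thm2}
Let $M$ and $N$ be as in Theorem \ref{thm1}. Let $f:M\to N$ be a nonconstant holomorphic map with $d=d(f)<\infty$. Then, for every center $p$ and all $0<r_1<r_2$,
\begin{equation}\label{doubling}
\cM(r_2)\le C(d)\Big(\frac{r_2}{r_1}\Big)^{d}\cM(r_1).
\end{equation}
In particular, the lower limit defining $d(f)$ is a limit, and $df$ vanishes to order at most $d(f)$ at every point.
\end{theorem}

This is our substitute for the three circle inequality \cite[Corollary 3.1]{Ni}. The exponent cannot be lowered, by the definition of $d$. We do not claim that $C(d)$ is optimal for $d>0$. Because $C(d)\to1$, positivity at a single point allows one fixed $\epsilon$ in (\ref{growth}).

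\begin{corollary}\label{cor2}
Let $M$ be a complete K\"ahler manifold with $H^M\ge0$, and suppose that $H^M$ is positive in all directions at some point. Then there is $\epsilon(M)>0$ such that $d(f)\ge\epsilon(M)$ for every nonconstant holomorphic map $f$ from $M$ into any K\"ahler manifold with $H^N\le0$.
\end{corollary}

The proof replaces the maximum principle on $M$ by a minimization over paths. For a suitable increasing function $b(t)$, we consider the time-dependent form $g-f^*h/b(t)$. We minimize its energy among paths that start at $p$ and end where the form first degenerates. The second variation in the complex direction of the velocity involves only $H^M$ and $H^N$.

Such variations go back to Tsukamoto \cite{Ts} and underlie \cite{Liu}. The favorable sign of the acceleration terms is akin to Wu's inequality for the curvature of a sum of metrics \cite{Wu}. Time-dependent path energies are familiar from Li--Yau \cite{LY} and Perelman \cite{Per}. Most of the work here is at the degenerate end of the path.

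\section{$\partial\bar\partial$-Bochner formulae and a local splitting}

From now on $M$ and $N$ are as in Theorem \ref{thm1}. We identify a real tangent vector with its $(1,0)$-part and measure lengths by $|v|^2=g_{\alpha\bar\beta}v^\alpha\bar v^\beta$. Hermitian forms are linear in the first argument, and their eigenvalues are taken with respect to $g$.

Let $\sigma(\zeta)$, $\zeta\in\mathbb C$, be a germ of a holomorphic curve in a K\"ahler manifold, and let $V$ be a holomorphic vector field along it. Then
\begin{equation}\label{basic}
\partial_\zeta|V|^2=\langle\nabla_\zeta V,V\rangle,\qquad
\partial_\zeta\partial_{\bar\zeta}|V|^2=|\nabla_\zeta V|^2-R(V,\bar V,\sigma',\overline{\sigma'}).
\end{equation}
At $\zeta=0$ it is enough that $\sigma$ and $V$ be holomorphic up to $O(|\zeta|^3)$.

In this section $F$ is a holomorphic map from an open subset of $M$ to $N$. Part (a) below is a variant of \cite[Lemma 5.2]{Ni}.

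\begin{lemma}\label{bochner}
(a) Let $e\in T_xM$ be a unit vector with $dF(e)\ne0$. Extend $e$ as a constant field in holomorphic normal coordinates centered at $x$. Let $u(\zeta)$ be the value of $\log(|dF(e)|^2/|e|^2)$ at the point $\zeta e$. Then $u_{\zeta\bar\zeta}(0)\ge H^M(e)\ge0$.

(b) Let $\gamma(t)$ be a smooth curve and $\varphi(t)$ a smooth real function. Put $\gamma_\zeta=\exp_\gamma(\zeta\varphi\gamma')$ and $w=(F\circ\gamma)'$. Then, at $\zeta=0$,
$$
\partial_\zeta\partial_{\bar\zeta}|(F\circ\gamma_\zeta)'|^2=|\varphi'w+\varphi\nabla_tw|^2-\varphi^2H^N(w).
$$
The same formula holds for the identity map of $M$, with $H^M$ in place of $H^N$.
\end{lemma}

\begin{proof}
(a) Apply (\ref{basic}) to $e$ and to $dF(e)$. Since $\nabla e=0$ at $x$, the Cauchy--Schwarz inequality gives
$$
u_{\zeta\bar\zeta}(0)\ge H^M(e)-H^N(dF(e))/|dF(e)|^2 .
$$

(b) Since $g$ is K\"ahler, in holomorphic coordinates with Christoffel symbols $\Gamma$ we have
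$$
\gamma_\zeta=\gamma+\zeta\varphi\gamma'-\tfrac12\zeta^2\varphi^2\Gamma(\gamma',\gamma')+O(|\zeta|^3).
$$
This expansion can be differentiated in $t$. Hence (\ref{basic}) applies to $V=(F\circ\gamma_\zeta)'$, and $\nabla_\zeta V=\nabla_t(\varphi w)$ at $\zeta=0$.
\end{proof}

The next lemma removes a constant top eigenvalue. It uses the well-known fact that, when $H$ has a sign, so do the bisectional curvatures along a zero of $H$ (compare \cite{Mat}).

\begin{lemma}\label{split}
Suppose that the largest eigenvalue of $F^*h$ is a constant $c>0$ of constant multiplicity, with eigenbundle $E$. Then $E$ is parallel. Every point $x=(x_1,x_2)$ has a K\"ahler product neighborhood $W_1\times W_2$ with $TW_1=E$ and $W_1$ flat. The holomorphic map $\tilde F(z_1,z_2)=F(x_1,z_2)$ satisfies
$$
\tilde F^*h=F^*h-c\,g|_E,\qquad \nabla d\tilde F(x)=\nabla dF(x),
$$
where $g|_E$ is extended by zero on $E^\perp$.
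\end{lemma}

\begin{proof}
The form $Q=cg-F^*h$ is nonnegative with kernel $E$. Let $e\in E_x$, and extend it to a holomorphic field $X$ with $\nabla X(x)=0$. The function $\psi=Q(X,X)\ge0$ vanishes at $x$. So for every $w\in T_xM$, (\ref{basic}) gives
\begin{equation}\label{three}
0\le\psi_{w\bar w}=-cR^M(e,\bar e,w,\bar w)+(F^*R^N)(e,\bar e,w,\bar w)-|\nabla dF(e,w)|^2 .
\end{equation}
Taking $w=e$ yields $H^M(e)=H^N(dF(e))=0$.

For any K\"ahler curvature tensor, the mean of $H(e+\zeta w)$ over $|\zeta|=s$ is
$$
H(e)+4s^2R(e,\bar e,w,\bar w)+s^4H(w).
$$
Letting $s\to0$ shows that $R^M(e,\bar e,w,\bar w)\ge0\ge(F^*R^N)(e,\bar e,w,\bar w)$. Thus every term in (\ref{three}) vanishes. In particular $\nabla dF(e,\cdot)=0$.

The real Hessian of $\psi$ at $x$ is now nonnegative with zero trace, so $\psi=O(|z|^3)$ in coordinates centered at $x$. By Cauchy--Schwarz, $Q(X,Y)=O(|z|^{3/2})$ for every smooth field $Y$. Differentiating at $x$ gives $(\nabla Q)(e,\cdot)=0$. Hence $Q(\nabla Z,\cdot)=-(\nabla Q)(Z,\cdot)=0$ for every section $Z$ of $E$, that is, $E$ is parallel. The local de Rham theorem gives the product, and $W_1$ is flat because its holomorphic sectional curvature vanishes.

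The $(1,1)$-form associated with $F^*h-cg|_E$ is closed and is annihilated by $TW_1$. It is therefore the pullback of its restriction to $\{x_1\}\times W_2$, which proves the first identity. Both $\nabla dF$ and $\nabla d\tilde F$ vanish when one argument lies in $E$. On $T_{x_2}W_2$ both equal the Hessian of the restriction of $F$ to the totally geodesic slice $\{x_1\}\times W_2$. This proves the second identity.
\end{proof}

\section{A doubling estimate for the largest eigenvalue}

We state the estimate in a form that will also apply to the lower eigenvalues of $f^*h$. For Theorem \ref{thm2}, only the case $U=M$, $\eta=f^*h$ is needed.

\begin{proposition}\label{key}
Let $\lambda:M\to[0,\infty)$ be continuous and let $U\subset M$ be open. Assume the following.
\begin{enumerate}
\item[(i)] On $U$, $\lambda$ is the largest eigenvalue of a Hermitian form $\eta$ that is locally of the form $F^*h$, with $F$ a holomorphic map into $N$.
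\item[(ii)] Every $x_0\in M\setminus U$ is a global maximum point of $\lambda$, and $\lambda(x_0)-\lambda(x)=O(\dist(x,x_0)^2)$ as $x\to x_0$.
\end{enumerate}
Put $\Lambda(r)=\max_{\overline B_p(r)}\lambda$. If $a>0$ and $\liminf_{r\to\infty}r^{-2a}\Lambda(r)=0$, then
$$
\Lambda(r_2)\le C(a)^2(r_2/r_1)^{2a}\Lambda(r_1)\qquad\text{for all }0<r_1<r_2 .
$$
\end{proposition}

The proof occupies this section. Suppose that the conclusion fails, and choose $\mu>\Lambda(r_1)$ with $\Lambda(r_2)>C(a)^2(r_2/r_1)^{2a}\mu$. Define
$$
b(t)=(1+6a)\mu\,(1+t)^a\exp\Big(\frac{2at}{1+t}\Big),\qquad
k(t)=\frac{b'(t)}{b(t)}=\frac{a(t+3)}{(t+1)^2},
$$
$$
\tau=7\,\frac{1+6a}{6a}\,\frac{r_2^2}{r_1^2},\qquad D=\frac{r_2^2}{\tau},\qquad K=\Big(1+\frac2a\Big)D .
$$
Since $1+\tau\le 8\tau/7$ and $8e^2<60$, we have $b(\tau)<\Lambda(r_2)$. By the growth assumption we can fix $T_*>\tau$ such that
\begin{equation}\label{Tstar}
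\Lambda(\sqrt{KT_*})<\mu T_*^a .
\end{equation}

Let $(1+6a)^{-1}\le\theta\le1$, so that $\theta b(t)\ge\mu(1+t)^a$. A {\it $\theta$-path} is a $W^{1,2}$ curve $\gamma:[0,T]\to M$ with $T\le T_*$, $\gamma(0)=p$, and
$$
\lambda(\gamma(t))<\theta b(t)\quad(t<T),\qquad \lambda(\gamma(T))=\theta b(T).
$$
For $t<T$ we have $\lambda(\gamma(t))<\lambda(\gamma(T))$, so $\gamma(t)\in U$ by (ii). At these points the form
$$
G_t=g-\eta/b(t)
$$
is positive definite, and $G_t\ge(1-\theta)g$. Along $\gamma$ write
$$
v=\gamma',\qquad S=\eta(v,v)/b,\qquad \ell=G_t(v,v)=|v|^2-S .
$$
The {\it action} of $\gamma$ is $\int_0^T\ell\,dt$. Let $D_\theta$ be its infimum over all $\theta$-paths.

Run along a minimal geodesic, in time $\tau$, from $p$ to a point of $\overline B_p(r_2)$ where $\lambda>b(\tau)$. Stopping at the first time that $\lambda=\theta b$ produces a $\theta$-path. Hence $D_\theta\le D$. Stopping $1$-paths in the same way shows that $D_\theta\le D_1$.

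A minimizing $\theta$-path minimizes the action on each $[0,t]$, $t<T$, among nearby curves with the same endpoints. It is therefore smooth on $[0,T)$ and satisfies the Euler--Lagrange equation. Write locally $\eta=F^*h$, and put $w=dF(v)$, $A=\nabla_tv$ and $Y=\nabla_tw-kw$. The equation reads
\begin{equation}\label{EL}
\langle A,X\rangle=b^{-1}\langle Y,dF(X)\rangle\qquad\text{for all }X .
\end{equation}
Taking $X=A$ and using $\lambda\le b$, we get
\begin{equation}\label{acc}
|A|^2\le b^{-1}|Y|^2 .
\end{equation}
Taking $X=v$, we get
\begin{equation}\label{cons}
S'=kS+2\re\langle A,v\rangle,\qquad\text{and hence}\qquad \ell'=-kS .
\end{equation}
So $\ell$ is nonincreasing. It has a limit $\ell(T)\ge0$ at $T$, and $\ell(0)>0$ because $\gamma$ is nonconstant. Integration by parts gives
\begin{equation}\label{parts}
\int_0^T tkS\,dt=\int_0^T\ell\,dt-T\ell(T).
\end{equation}

\begin{lemma}\label{exist}
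There is a minimizing $1$-path. It satisfies $6<T<T_*$, and $S\le\ell/(6a)$ on $[0,6]$.
\end{lemma}

\begin{proof}
We first estimate an arbitrary minimizing $\theta$-path. Since $\lambda(\gamma(T))\ge\mu>\Lambda(r_1)$, there is a first time $t_1<T$ at which $\dist(p,\gamma)=r_1$. On $[0,t_1]$ we have $S\le|v|^2/(1+6a)$, that is, $S\le\ell/(6a)$. Thus
$$
\frac{6a}{1+6a}\,\frac{r_1^2}{t_1}\le\int_0^{t_1}\ell\,dt\le D=\frac{6a}{1+6a}\,\frac{r_1^2}{7},
$$
and $t_1\ge7$. Since $tk\ge a$ for $t\ge1$, (\ref{parts}) gives $\int_6^TS\,dt\le D/a$. Therefore
\begin{equation}\label{energy}
\int_0^T|v|^2dt\le D+\frac D{6a}+\frac Da\le K .
\end{equation}
It follows that $\dist(p,\gamma(T))^2\le KT$, and (\ref{Tstar}) rules out $T=T_*$.

Next, consider $\theta_j$-paths $\gamma_j$ on $[0,T_j]$, with $\theta_j\to\theta$ and $\int|\gamma_j'|^2$ bounded. Extend them as constants to $[0,T_*]$. Since $M$ is complete, a subsequence converges uniformly and weakly in $W^{1,2}$, with $T_j\to T_\infty$. The limit satisfies $\lambda=\theta b$ at time $T_\infty$. Stopped at the first time $T$ when this equality holds, it is a $\theta$-path. For $t<T$, the form $G$ is smooth and positive definite near the graph of the limit over $[0,t]$. Weak lower semicontinuity on $[0,t]$, followed by $t\uparrow T$, shows that the action of this path is at most the lower limit of the actions of the $\gamma_j$.

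For $\theta<1$, this applies to a minimizing sequence, because $G_t\ge(1-\theta)g$. So minimizing $\theta$-paths exist. By (\ref{energy}), it applies again to these minimizers as $\theta\uparrow1$. Since $D_\theta\le D_1$, the resulting $1$-path is minimizing.
\end{proof}

Fix such a path $\gamma$ for the rest of the section.

\begin{lemma}\label{stable}
If $\varphi$ is a real Lipschitz function on $[0,T]$ that vanishes at $0$ and near $T$, then
$$
\int_0^T\big(\ell\,\varphi'^2+k'S\varphi^2\big)\,dt\ge0 .
$$
\end{lemma}

\begin{proof}
By approximation we may take $\varphi$ smooth. For small $\zeta\in\mathbb C$, the curves $\gamma_\zeta=\exp_\gamma(\zeta\varphi v)$ are $1$-paths. Hence $I=\partial_\zeta\partial_{\bar\zeta}G_t(\gamma_\zeta',\gamma_\zeta')|_{\zeta=0}$ has nonnegative integral. By Lemma \ref{bochner}(b) and the curvature assumptions,
$$
I\le|\varphi'v+\varphi A|^2-b^{-1}|(\varphi'+k\varphi)w+\varphi Y|^2 .
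$$
Expand the right side. Using (\ref{EL}) with $X=v$, then (\ref{acc}), and finally (\ref{cons}), we obtain
\begin{align*}
I&\le \ell\varphi'^2-2kS\varphi\varphi'-k^2S\varphi^2-2k\varphi^2\re\langle A,v\rangle\\
&=\ell\varphi'^2-k\,(S\varphi^2)' .
\end{align*}
Integration by parts completes the proof.
\end{proof}

We want to take $\varphi=t$, which does not vanish near $T$. The following lemma makes this possible.

\begin{lemma}\label{end}
As $t\uparrow T$, $\ell(t)=O(T-t)$.
\end{lemma}

\begin{proof}
Put $s=T-t$ and $x_0=\gamma(T)$. Then
\begin{equation}\label{small}
\dist(\gamma(t),x_0)^2\le s\int_t^T|v|^2=o(s).
\end{equation}
If $x_0\notin U$, then (ii) gives $\lambda(\gamma(t))\ge b(T)-o(s)>b(t)$ for $t$ near $T$, which is impossible. So $x_0\in U$.

Use holomorphic normal coordinates for $g$ centered at $x_0$, and regard $G=G(t,z)$ as a Hermitian matrix. The matrix $G(T,0)$ is nonnegative with kernel $E\ne0$. Since $\partial_tG=k\eta/b$,
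\begin{equation}\label{dtG}
\partial_tG(T,0)(e,e)=k(T)|e|^2\qquad(e\in E).
\end{equation}
For a vector $e$, write $\partial_e=e^\alpha\partial/\partial z^\alpha$, and let $\bar\partial_e$ be its conjugate.

\medskip
{\it Step 1: $\ell(T)=0$.} Suppose that $\ell(T)>0$. Fix a unit vector $e\in E$. For $t_0<T$ close to $T$, let
$$
\varphi(t)=\frac{\max(t-t_0,0)}{T-t_0},\qquad \gamma_\zeta=\gamma+\zeta\varphi e ,
$$
where the path is left unchanged on $[0,t_0]$. The action of the rescaled curve $t\mapsto\gamma_\zeta(t/c)$, $0\le t\le cT$, is
$$
\cA(c,\zeta)=\frac1c\int_0^TG_{ct}(\gamma_\zeta',\gamma_\zeta')\,dt .
$$
This function is smooth near $(1,0)$, because $v\in L^2$ and $\gamma([0,T])\subset U$. We have $\cA(1,0)=D_1$, and (\ref{parts}) gives $\cA_c(1,0)=-T\ell(T)<0$.

Consider the continuous function
$$
\Theta(c,\zeta)=\max_{0\le t\le T}\lambda(\gamma_\zeta(t))/b(ct).
$$
We have $\Theta(c,0)<1$ for $c>1$, and $\Theta(c,0)>1$ for $c<1$. So for small $\zeta$ there is $c_1(\zeta)$ with $\Theta(c_1(\zeta),\zeta)=1$, and $c_1(\zeta)\to1$ as $\zeta\to0$. In particular $c_1(\zeta)T<T_*$. Along the corresponding rescaled curve $G$ is nonnegative, and an initial segment of this curve is a $1$-path. Hence $\cA(c_1(\zeta),\zeta)\ge D_1$.

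Let $u$ be the function of Lemma \ref{bochner}(a) for $e$, so that $u(0)=\log b(T)$. Define a smooth function $c_0$, with $c_0(0)=1$, by
$$
\log b(c_0(\zeta)T)=u(\zeta).
$$
It does not depend on $t_0$. Since $\exp u(\zeta)\le\lambda(\zeta e)\le b(c_1(\zeta)T)$, we have $c_0\le c_1$. As $\cA_c<0$ near $(1,0)$, it follows that
\begin{equation}\label{locmin}
\zeta\mapsto\cA(c_0(\zeta),\zeta)\quad\text{has a local minimum at }\zeta=0 .
\end{equation}

Put $y(t)=G(t,\gamma(t))(e,e)$. This function is nonnegative and absolutely continuous, and $y(T)=0$. Since $|G(e,v)|^2\le y\ell$,
$$
\cA_\zeta(1,0)=\int_{t_0}^T\big[\varphi'G(e,v)+\varphi\,(\partial_eG)(v,v)\big]dt\longrightarrow0\qquad\text{as }t_0\uparrow T .
$$
By (\ref{locmin}), $\cA_\zeta(1,0)=T\ell(T)\,\partial_\zeta c_0(0)$ for every $t_0$. Thus $dc_0(0)=0$, and then
$$
Tk(T)\,(c_0)_{\zeta\bar\zeta}(0)=u_{\zeta\bar\zeta}(0)\ge0 .
$$
The second-order condition in (\ref{locmin}) now gives
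\begin{equation}\label{levi}
\cA_{\zeta\bar\zeta}(1,0)\ge T\ell(T)\,(c_0)_{\zeta\bar\zeta}(0)\ge0 .
\end{equation}

On the other hand, direct differentiation gives
$$
\cA_{\zeta\bar\zeta}(1,0)=\int_{t_0}^T\big[\varphi'^2y+2\varphi\varphi'\re(\partial_eG)(v,e)+\varphi^2(\partial_e\bar\partial_eG)(v,v)\big]dt .
$$
The $(1,1)$-form associated with $G_t$ is closed, so $(\partial_eG)(v,e)=(\partial_vG)(e,e)$. Therefore
$$
2\re(\partial_eG)(v,e)=y'-(\partial_tG)(e,e).
$$
On $(t_0,T)$ we have $\varphi'^2y+\varphi\varphi'y'=(\varphi\varphi'y)'$, whose integral is zero. Using (\ref{dtG}), we conclude that
$$
\cA_{\zeta\bar\zeta}(1,0)=-\int_{t_0}^T\varphi\varphi'\,(\partial_tG)(e,e)\,dt+O\Big(\int_{t_0}^T|v|^2dt\Big)\longrightarrow-\frac{k(T)}2
$$
as $t_0\uparrow T$. This contradicts (\ref{levi}).

\medskip
{\it Step 2: the rate.} In this step $t$ is close to $T$, norms are Euclidean in the chart, and $c,C$ denote positive constants independent of $t$. By Step 1 and (\ref{cons}), $\ell(t)=\int_t^TkS$. Since $g(v,v)=\ell+S$ and $\ell$ is nonincreasing,
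\begin{equation}\label{comp}
c\,\ell(t)\le\int_t^T|v|^2\le C\ell(t),\qquad |\gamma(t)|^2\le Cs\,\ell(t).
\end{equation}
Along $\gamma$ the matrix $G$ is nonnegative and bounded, so $|Gv|^2\le C\ell\to0$. Also $|G(t,\gamma(t))-G(T,0)|\le C\sqrt s$. Let $\perp$ denote the component orthogonal to $E$. Then
$$
|v^\perp|\le C|G(T,0)v|\le C\sqrt\ell+C\sqrt s\,|v| ,
$$
and consequently
\begin{equation}\label{perp}
\int_t^T|v^\perp|^2\le Cs\,\ell(t),\qquad |\gamma(t)^\perp|\le Cs\sqrt{\ell(t)}=o(s).
\end{equation}

Write $L_Z=(\partial_Z+\bar\partial_Z)G$ for the real directional derivative of $G$. By Taylor's formula, (\ref{small}) and (\ref{dtG}), we have uniformly for unit vectors $e\in E$
$$
0\le G(t,\gamma(t))(e,e)=-k(T)s+L_{\gamma(t)}(T,0)(e,e)+o(s).
$$
By (\ref{perp}), we may replace $\gamma(t)$ in the subscript by its $E$-component. Choosing one $t$ close enough to $T$, we obtain a fixed vector $Z\in E$ such that $L_Z(T,0)$ is positive definite on $E$. By continuity, near the end of the path,
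$$
L_Z(v,v)\ge c|v|^2-C|v^\perp|^2 .
$$

In coordinates, the Euler--Lagrange equation in the constant direction $Z$ is
$$
\frac{d}{dt}\,2\re G(v,Z)=L_Z(v,v).
$$
Integrate it from $t$ to $T$, and use $Gv\to0$, (\ref{comp}) and (\ref{perp}). For $t$ close to $T$ this gives $|G(v,Z)|\ge c\,\ell(t)$. But $G(T,0)(Z,Z)=0$, so by Cauchy--Schwarz
$$
|G(v,Z)|^2\le\ell\,G(Z,Z)\le C\ell\,(s+|\gamma|)\le C\ell\,(s+\sqrt{s\ell}).
$$
Thus $\ell\le C(s+\sqrt{s\ell})$, which implies $\ell\le Cs$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
For small $\delta>0$, let $\chi_\delta$ equal $1$ where $T-t\ge\delta$, equal $0$ where $T-t\le\delta^2$, and be affine in $\log(T-t)$ in between. By Lemma \ref{end},
$$
\int_0^T\ell\,\chi_\delta'^2\,dt=O(1/|\log\delta|).
$$
Apply Lemma \ref{stable} to $\varphi=t\chi_\delta$ and let $\delta\to0$. Since $S$ is integrable, we get $\int_0^T(\ell+t^2k'S)\,dt\ge0$. By (\ref{cons}), (\ref{parts}) and $\ell(T)=0$, this says that
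$$
\int_0^Tq(t)\,(-\ell'(t))\,dt\ge0,\qquad q(t)=t+\frac{t^2k'}{k}=\frac{t(3-t)}{(t+1)(t+3)} .
$$
We have $q\le2/7$ for all $t\ge0$, because $9t^2-13t+6>0$. We have $q\le-2/7$ for $t\ge6$, because $(5t+1)(t-6)\ge0$ there. Since $-\ell'\ge0$, it follows that $(\ell(0)-\ell(6))-\ell(6)\ge0$. That is,
$$
\ell(6)\le\tfrac12\ell(0).
$$
However, on $[0,6]$ Lemma \ref{exist} gives $\ell'\ge-k\ell/(6a)$, and
$$
\int_0^6k\,dt=a\Big(\log7+\frac{12}7\Big)<4a .
$$
Hence $\ell(6)\ge e^{-2/3}\ell(0)>\frac12\ell(0)$. This contradiction proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
Apply Proposition \ref{key} with $U=M$, $\eta=f^*h$, $\lambda=\|\partial f\|_m^2$ and any $a>d$. Letting $a\downarrow d$ gives (\ref{doubling}). With $r_1$ fixed, it gives $\cM(r)=O(r^d)$ as $r\to\infty$, so the lower limit is a limit. With $r_2$ fixed, it gives $\cM(r)\ge cr^d$ as $r\to0$ for some $c>0$, which bounds the vanishing order at $p$.
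\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\lambda_1\ge\dots\ge\lambda_m\ge0$ be the eigenvalues of $f^*h$. They are continuous functions on $M$, and we show by induction that they are constant. Suppose that $\lambda_1,\dots,\lambda_j$ are constant, where $0\le j<m$, and put $\lambda=\lambda_{j+1}$. We check the hypotheses of Proposition \ref{key}.

If $j=0$, take $U=M$ and $\eta=f^*h$. If $j\ge1$, we may assume that $\lambda_j>0$, and we take $U=\{\lambda<\lambda_j\}$. On $U$, the distinct values $c_i$ among $\lambda_1,\dots,\lambda_j$ have constant multiplicities. Let $E_i$ be their eigenbundles, and put
$$
\eta=f^*h-\sum_ic_i\,g|_{E_i}.
$$
The largest eigenvalue of $\eta$ is $\lambda$. Successive applications of Lemma \ref{split} show that $\eta$ is locally the pullback of $h$ by a holomorphic map. This is (i).

If $x_0\notin U$, then $\lambda(x_0)=\lambda_j=\max_M\lambda$. Let $I=\{i:\lambda_i(x_0)=\lambda_j\}$, which contains $j+1$. Near $x_0$ the eigenvalues indexed by $I$ are separated from the others, so $\sum_{i\in I}(\lambda_j-\lambda_i)$ is smooth there. Its terms vanish identically for $i\le j$ and are nonnegative for $i>j$. The sum vanishes at $x_0$, so it is $O(\dist(\cdot,x_0)^2)$. Since it dominates $\lambda_j-\lambda$, (ii) holds.

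By (\ref{growth}), Proposition \ref{key} applies for every $a>0$ and every center $p$. Letting $a\to0$ gives $\Lambda(r_2)\le\Lambda(r_1)$ for all $r_1<r_2$. Hence $\lambda(p)=\sup_M\lambda$ for every $p$, and the induction is complete.

Now all the eigenvalues are constant. Near any point $x$, apply Lemma \ref{split} successively to all the positive ones. The resulting map pulls $h$ back to zero, so it is constant. Its Hessian at $x$ equals $\nabla df(x)$. Therefore $\nabla df=0$.

The same lemma shows that $(\ker df)^\perp$ is parallel and tangent to a flat local factor. The de Rham theorem splits the universal cover as $\mathbb C^\nu\times M'$ with $TM'=\ker df$, which gives the last assertion.
\end{proof}

\section{Extensions and examples}

\begin{proof}[Proof of Corollary \ref{cor1}]
We claim that, for all $x\in M$ and $\rho>0$,
\begin{equation}\label{grad}
\|\partial f\|_m(x)\le\frac1\rho\max_{\overline B_x(\rho)}\dist_N(f(\cdot),f(x)).
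\end{equation}
This gives $\cM(r)\le2r^{-1}\max_{\overline B_p(2r)}\dist_N(f(\cdot),p')$, so Theorem \ref{thm1} applies.

The claim follows from Liu's three circle argument \cite{Liu}, which we recall. The function $\psi=\log\dist_N(f(\cdot),f(x))$ is plurisubharmonic, by Hessian comparison on $N$ \cite{GW}. Let $r=\dist(x,\cdot)$ and
$$
\chi(s)=(1-\epsilon)s-\epsilon e^s,\qquad 0<\epsilon<1/(1+\rho).
$$
The function $\chi$ is increasing and strictly concave for $s\le\log\rho$, and $\psi-\chi(\log r)$ tends to $-\infty$ at $x$.

Suppose that $\psi-\chi(\log r)$ has a finite local maximum at a point $y$ with $0<r(y)<\rho$. Let $\gamma:[0,1]\to M$ be a minimal geodesic from $x$ to $y$. Put $\gamma_\zeta=\exp_\gamma(\zeta t\gamma')$ and $\mathcal E(\zeta)=\int_0^1|\gamma_\zeta'|^2dt$. Since $\mathcal E(\zeta)\ge r(\gamma_\zeta(1))^2$, with equality at $0$, the function
$$
\psi(\gamma_\zeta(1))-\chi\big(\tfrac12\log\mathcal E(\zeta)\big)
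$$
has a local maximum at $0$. By (\ref{basic}) and Lemma \ref{bochner}(b), $\mathcal E_\zeta=\mathcal E$ and $\mathcal E_{\zeta\bar\zeta}\le\mathcal E$ at $0$. Thus $(\log\mathcal E)_\zeta=1$ and $(\log\mathcal E)_{\zeta\bar\zeta}\le0$. The displayed function therefore has positive Laplacian at $0$, a contradiction.

So $\psi-\chi(\log r)\le\max_{\overline B_x(\rho)}\psi-\chi(\log\rho)$ on the punctured ball. Letting $\epsilon\to0$ and then $r\to0$ gives (\ref{grad}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $H^M$ be positive at $p$. Choose $\rho,\kappa>0$ so small that, on $\overline B_p(2\rho)$, the function $r^2$ is smooth and $H^M(e)>\kappa\,(r^2)_{e\bar e}$ for all unit vectors $e$.

Let $f$ be nonconstant, so that $\cM(\rho)>0$. Suppose that the maximum of $\log\|\partial f\|_m^2-\kappa r^2$ over $\overline B_p(2\rho)$ is attained at an interior point. Choose there a unit vector $e$ with $|df(e)|=\|\partial f\|_m$. Then $u(\zeta)-\kappa r^2(\zeta e)$ has a local maximum at $0$, contrary to Lemma \ref{bochner}(a). So the maximum is attained on the boundary, and
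$$
\cM(2\rho)^2\ge \exp(3\kappa\rho^2)\,\cM(\rho)^2 .
$$
If $d=d(f)$ is finite, Theorem \ref{thm2} gives $4^dC(d)^2\ge\exp(3\kappa\rho^2)$. The left side tends to $1$ as $d\to0$, so $d$ has a positive lower bound depending only on $\kappa\rho^2$.
\end{proof}

We close with the two examples mentioned in the introduction.

First, for $\delta>0$ the metric $h=(1+|z|^2)^\delta|dz|^2$ on $\mathbb C$ is complete and negatively curved. The identity map from the Euclidean plane to $(\mathbb C,h)$ has $\cM(r)=(1+r^2)^{\delta/2}$ and is not totally geodesic. So no positive power of growth can be allowed in Theorem \ref{thm1}, and the positivity assumption in Corollary \ref{cor2} cannot simply be dropped.

Second, for $m\ge3$, Li \cite{Li}, Conlon--Rochon \cite{CR} and Sz\'ekelyhidi \cite{Sz1} constructed complete Ricci-flat K\"ahler metrics on $\mathbb C^m$ for which $f=z_1^2+\dots+z_m^2$ has linear growth; see \cite[Section 2]{Sz2}. By the Cheng--Yau gradient estimate \cite{CY}, $df$ is bounded. It is not parallel, since it vanishes at the origin but not identically. Hence $H^M\ge0$ cannot be replaced by $Ric^M\ge0$ in Theorem \ref{thm1}, although it can when $M$ is compact \cite[Corollary 3.2]{Ni}.

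\end{document}
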